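\documentclass{amsart}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cone}{cone}
\newcommand{\ltens}{\otimes^{\mathbf{L}}}
\newcommand{\rhom}{\mathbf{R}\!\Hom}
\newcommand{\op}{\mathrm{op}}
\newcommand{\modcat}{\textup{-mod}}
\newcommand{\bim}[2]{D({#1}\textup{-}{#2})}
\newcommand{\thick}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\title[Strong Periodicity and Perversity]{A Short Proof of Dabson's Theorem on Strong Periodicity and Perversity}
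\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dabson's characterisation of two-step self-perverse equivalences of a symmetric algebra by strongly periodic modules. Both implications come from one naturality identity, and periodicity on one side turns out to be enough. Two examples show that the conventions under which the theorem was originally proved have to be part of its statement.
\end{abstract}

\maketitle

\section{Introduction}

A derived equivalence is perverse, in the sense of Chuang and Rouquier \cite{CR}, if it is a shift of an abelian equivalence on each layer of a filtration. The first interesting case has two layers. For symmetric algebras it includes the twists of Rouquier and Zimmermann \cite{RZ}, which are algebraic counterparts of the spherical twists of Seidel and Thomas \cite{ST}.

Grant \cite{Grant} traced these examples to periodicity. Given a projective module $P$ over a symmetric algebra $A$ such that $E=\End_A(P)^{\op}$ is twisted periodic, he constructed a two-step perverse autoequivalence of $D^b(A)$. Dabson \cite[Theorem 4.5]{Dabson} (see also \cite{DabsonThesis}) weakened the hypothesis until it became necessary as well as sufficient: a Hochschild class of $E$ need only induce the periodicity of one module and of its dual. He calls such modules \emph{strongly periodic}. The purpose of this note is to prove his theorem more simply.

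Sections \ref{sec:background} and \ref{sec:periodic} fix the definitions and express them in terms of an idempotent. Section \ref{sec:main} contains the proof of the following, Theorem \ref{thm:main}. Here $Q$ is a projective module sharing no summand with $P$ such that $P\oplus Q$ is a generator, $M=\Hom_A(P,Q)$, and $\cA_1$ is the category of modules $U$ with $\Hom_A(P,U)=0$.

\begin{thm*}
There is a standard autoequivalence $X\ltens_A-$ of $D^b(A)$, self-perverse relative to $0\subset_0\cA_1\subset_n A\modcat$, with a morphism of bimodule complexes $A\to X$ inducing an isomorphism on $\cA_1$, if and only if $M$ and $M^\vee$ are strongly periodic relative to some $\alpha\in\Ext^n_{E\otimes_kE^{\op}}(E,L)$ with $L$ an invertible bimodule. The condition on $M^\vee$ follows from the condition on $M$.
\end{thm*}

The proof rests on the identity
\[
\Phi(f)\circ\eta_U=\eta_A\circ f,
\]
valid for a natural transformation $\eta:\Id\to\Phi$ and a morphism $f:U\to A$. When $\eta$ is invertible on the shifts of $U$, it says that $\Phi$ is bijective on morphisms from these shifts to $A$ exactly when they are orthogonal to the cone of $\eta_A$. Read in one direction this gives necessity, and in the other, sufficiency.

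The functor we use is the generalised periodic twist of Grant and Dabson, and we extract $\alpha$ from an equivalence as Dabson does. Lemmas \ref{lem:thick}(c) and \ref{lem:perfect}, which we prove, are forms of his Lemmas 4.8 and 4.2. The idea of testing a twist on $P$ and its orthogonal is due to Ploog \cite{Ploog}, and is carried out in \cite{Grant} and \cite{Dabson} through Bridgeland's spanning class criterion \cite{Bridgeland}. We save work in two places. First, we only test morphisms into $A$. This removes Bridgeland's criterion, the left adjoint it requires, and the proof that the twist is perfect on the right; it is also why the hypothesis on $M^\vee$ disappears. Second, we express perversity as a single isomorphism of bimodules, which for the twist holds by construction. This replaces the comparison of triangles used to compute the image of $P$, the description of perversity by projective modules, and its transfer to right modules. No reduction to basic algebras is needed either. Twists attached to the quotient by an idempotent are studied from the point of view of spherical functors by Godinho \cite{Godinho} and Zhang \cite{Zhang}; we do not use that theory.

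Our wording differs from that of \cite[Theorem 4.5]{Dabson} in two respects. That statement speaks of a natural transformation $\Id\to X\ltens_A-$, which its proof, like the opening of \cite[Section 4]{Dabson}, takes to come from a morphism $A\to X$. It also has $L={}_\sigma E$ for an automorphism $\sigma$, and its proof passes to multiplicity-free $P$, where every invertible bimodule has this form. For sufficiency, our statement contains the printed one. For necessity, Section \ref{sec:examples} shows that the assertion is false if arbitrary natural transformations are allowed, and also false if $L={}_\sigma E$ is demanded for arbitrary multiplicities. That section plays no part in the proof of the theorem.

\section{Background}\label{sec:background}

Let $k$ be an algebraically closed field and $A$ a finite-dimensional symmetric $k$-algebra, so that $A\cong A^*=\Hom_k(A,k)$ as bimodules. Modules are left modules unless we say otherwise, and complexes are graded homologically. We write $A\modcat$ for the finitely generated modules, $D^b(A)$ for their bounded derived category, $D(A)$ for the derived category of all modules, and $\bim{A}{B}$ for $D(A\otimes_kB^{\op})$. An unadorned $\Hom$ is taken in the derived category. The thick subcategory generated by $V$ is $\thick{V}$, so $\thick{A}$ consists of the perfect complexes. The \emph{fibre} of a morphism $f$ is $\cone(f)[-1]$.

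\subsection{Symmetric algebras and idempotents}

Fix an integer $n\ge1$ and finitely generated projective modules $P$ and $Q$, with no common non-zero summand, such that $P\oplus Q$ is a generator. Put
\[
E=\End_A(P)^{\op},\qquad M=\Hom_A(P,Q),\qquad M^\vee=\Hom_E(M,E).
\]
The Serre subcategory $\cA_1\subset A\modcat$ \emph{prime to $P$} is the kernel of $\Hom_A(P,-)$.

Replacing $A$ by the Morita equivalent algebra $\End_A(P\oplus Q)^{\op}$ changes neither $E$ nor $M$, and transports bimodule complexes and their morphisms. So we may write $P=Ae$ and $Q=A(1-e)$ for an idempotent $e$. Then $\Hom_A(P,-)$ is the exact functor $V\mapsto eV$, and $E=eAe$. The isomorphism $A\cong A^*$ shows that $E$ is symmetric, that $(eA)^*\cong Ae$, and that $M^\vee\cong M^*\cong(1-e)Ae$. Thus
\[
eA=E\oplus M\qquad\text{and}\qquad Ae\cong E\oplus M^\vee
\]
as left and right $E$-modules respectively.

\begin{lem}\label{lem:thick}
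Let $Z\in D(A)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Z\in\thick{Ae}$, then $eZ$ is perfect over $E$, the multiplication $Ae\ltens_EeZ\to Z$ is an isomorphism, and $\Hom(Z,V)\to\Hom(eZ,eV)$ is bijective for all $V\in D(A)$.
\item If $Z\in\thick{Ae}$, then $\Hom(U,Z)=0$ for all $U\in D(A)$ with $eU\cong0$.
\item If $Z$ is perfect and $\Hom(S[i],Z)=0$ for all $i\in\mathbb Z$ and all simple $S\in\cA_1$, then $Z\in\thick{Ae}$.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to check (a) and (b) for $Z=Ae[i]$. There (a) is clear, and (b) holds because $\Hom(U,Ae[i])\cong H_i(eU)^*$.

For (c), represent $Z$ by a bounded complex of finitely generated projective modules with radical differentials. Its terms are injective. A non-isomorphism between indecomposable injective modules kills the socle, so $\Hom_A(S,Z)$ has zero differential. Hence $\Hom_A(S,Z_i)=\Hom(S[i],Z)=0$. Each indecomposable projective module has isomorphic top and socle, so all indecomposable summands of $Z_i$ are summands of $Ae$.
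\end{proof}

\subsection{Derived equivalences}

For $X\in\bim{A}{A}$, the functor $X\ltens_A-$ on $D(A)$ has right adjoint $\rhom_A(X,-)$. If $X$ is invertible under $\ltens_A$, it is a \emph{two-sided tilting complex}. It is then perfect on each side, and $X\ltens_A-$ restricts to an autoequivalence of $D^b(A)$, called \emph{standard}. We use the basic criterion of derived Morita theory, due to Rickard \cite{RickardFunctors}, in the form given by Keller \cite{Keller}.

\begin{thm}\label{thm:rickard}
Let $X\in\bim{A}{A}$. If $\thick{X}=\thick{A}$ in $D(A)$ and the unit $A\to\rhom_A(X,X)$ is an isomorphism, then $X$ is a two-sided tilting complex.
\end{thm}

\subsection{Perverse equivalences}

Let $D^b_{\cA_1}(A)$ consist of the $U\in D^b(A)$ with homology in $\cA_1$, that is, with $eU\cong0$. The functor $V\mapsto eV$ identifies $A\modcat/\cA_1$ with $E\modcat$, and $D^b(A)/D^b_{\cA_1}(A)$ with $D^b(E)$, \cite[Theorem 3.2]{Miyachi}. In the two-step case, the definition of Chuang and Rouquier therefore reads as follows.

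\begin{defn}\label{defn:perverse}
An autoequivalence $\Phi$ of $D^b(A)$ is \emph{self-perverse relative to} $0\subset_0\cA_1\subset_nA\modcat$ if it restricts to autoequivalences of $D^b_{\cA_1}(A)$ and of $\cA_1$, and the functor induced by $\Phi[-n]$ on $D^b(E)$ restricts to an autoequivalence of $E\modcat$.
\end{defn}

We shorten this to \emph{self-perverse}. The sign is the one for which the twists of \cite{Grant} and \cite{Dabson}, which send $P$ to $P[n]$, have width $n$.

\begin{lem}\label{lem:perverse}
Let $\Phi=X\ltens_A-$ be a standard autoequivalence whose restriction to $\cA_1$ is isomorphic to the identity. Then $\Phi$ is self-perverse if and only if, for some invertible $E$-$E$-bimodule $L$,
\begin{equation}\label{eq:eX}
eX\cong L\otimes_EeA[n]\quad\text{in }\bim{E}{A}.
\end{equation}
\end{lem}

\begin{proof}
Suppose $\Phi$ is self-perverse. By Morita theory, the autoequivalence of $E\modcat$ in Definition \ref{defn:perverse} is $L\otimes_E-$ with $L$ invertible. So $e\Phi(V)\cong L\otimes_EeV[n]$, naturally in $V\in A\modcat$. Taking $V=A$, we see that the only homology of $eX$ is $L\otimes_EeA$ in degree $n$. By naturality this identification respects the right action of $A$, which gives \eqref{eq:eX}.

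Conversely, \eqref{eq:eX} gives $e\Phi(V)\cong L\otimes_EeV[n]$, naturally in $V\in D(A)$. Hence $\Phi(V)$ lies in $D^b_{\cA_1}(A)$ exactly when $V$ does, and $\Phi[-n]$ induces $L\otimes_E-$ on $D^b(E)$.
\end{proof}

\section{Strongly Periodic Modules}\label{sec:periodic}

Let $L$ be an invertible $E$-$E$-bimodule and $\alpha\in\Ext^n_{E\otimes_kE^{\op}}(E,L)$. We regard $\alpha$ as a morphism in $\bim{E}{E}$ and complete it to a triangle
\begin{equation}\label{eq:Y}
Y\longrightarrow E\xrightarrow{\ \alpha\ }L[n]\longrightarrow Y[1].
\end{equation}

\begin{defn}
A module $V\in E\modcat$ is \emph{strongly periodic relative to $\alpha$} if the class $\alpha\ltens_EV\in\Ext^n_E(V,L\otimes_EV)$ is represented by an isomorphism $\Omega^n_E(V)\to L\otimes_EV$. For a right module $V$ we use $V\ltens_E\alpha$ instead.
\end{defn}

For $L={}_\sigma E\cong E_{\sigma^{-1}}$, this is strong $\sigma$-periodicity of period $n$ for left modules and strong $\sigma^{-1}$-periodicity for right modules, as in \cite[Definition 4.1]{Dabson}. If $P$ is multiplicity-free, every $L$ has this form. Indeed, as a right module $L$ is then a projective generator with basic endomorphism algebra, so it is free of rank one, and the left action defines $\sigma$.

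\begin{lem}\label{lem:perfect}
The module $M$ is strongly periodic relative to $\alpha$ if and only if $Y\ltens_EeA$ is perfect over $E$. The module $M^\vee$ is so if and only if $Ae\ltens_EY$ is perfect over $E^{\op}$.
\end{lem}

\begin{proof}
By symmetry we need only treat $M$. Since $Y$ is perfect over $E$ and $eA=E\oplus M$, the condition is that the fibre $Y\ltens_EM$ of $\alpha\ltens_EM$ be perfect. The quotient $D^b(E)/\thick{E}$ is the stable module category, \cite[Theorem 2.1]{RickardStable}, so this says that $\Omega^n_E(M)\to L\otimes_EM$ is a stable isomorphism.

A stable isomorphism between modules without projective summands is an isomorphism, so it remains to see that $M$ has no projective summand. Let $P'$ be an indecomposable summand of $P$. Every map $eP'\to M$ comes from a map $P'\to Q$. The latter cannot be injective, as it would then split. So it kills the socle $S$ of $P'$, and the former kills $eS\ne0$.
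\end{proof}

\section{Strong Periodicity and Perversity}\label{sec:main}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are a standard autoequivalence $\Phi=X\ltens_A-$ of $D^b(A)$, self-perverse relative to $0\subset_0\cA_1\subset_nA\modcat$, and a morphism $h:A\to X$ in $\bim{A}{A}$ such that the natural transformation $h\ltens_A-:\Id\to\Phi$ is an isomorphism on $\cA_1$.
\item There are an invertible $E$-$E$-bimodule $L$ and a class $\alpha\in\Ext^n_{E\otimes_kE^{\op}}(E,L)$ relative to which $M$ and $M^\vee$ are both strongly periodic.
\item There are such $L$ and $\alpha$ relative to which $M$ is strongly periodic.
\end{enumerate}
If $P$ is multiplicity-free, then $L\cong{}_\sigma E$ for an automorphism $\sigma$ of $E$.
\end{thm}

The last sentence was noted above, and (ii) clearly implies (iii). Both remaining implications use the next lemma.

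\begin{lem}\label{lem:key}
Let $\Phi$ be an endofunctor of $D(A)$, let $\eta:\Id\to\Phi$ be a natural transformation, and let $Z$ be the fibre of $\eta_A$. Suppose that $\eta$ is invertible on all shifts of an object $U$. Then the maps
\begin{equation}\label{eq:test}
\Phi:\Hom(U[i],A)\longrightarrow\Hom(\Phi(U[i]),\Phi(A)),\qquad i\in\mathbb Z,
\end{equation}
are all bijective if and only if $\Hom(U[i],Z)=0$ for all $i$.
\end{lem}

\begin{proof}
The identity $\Phi(f)\circ\eta_{U[i]}=\eta_A\circ f$ identifies \eqref{eq:test} with $\Hom(U[i],\eta_A)$. Now use the long exact sequence of the triangle $Z\to A\to\Phi(A)\to Z[1]$.
\end{proof}

\subsection{Necessary conditions}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
Let $Z\in\bim{A}{A}$ be the fibre of $h$. It is perfect on each side, and hence so is $Z^*$. Let $S\in\cA_1$ be simple. Since $\Phi$ is fully faithful, Lemma \ref{lem:key} gives $\rhom_A(S,Z)=0$. Since $h\ltens_AS$ is invertible, we also have
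\[
\rhom_A(S,Z^*)\cong(Z\ltens_AS)^*=0.
\]
By Lemma \ref{lem:thick}(c), both $Z$ and $Z^*$ lie in $\thick{Ae}$. In other words, $Z\in\thick{Ae}$ as a complex of left modules and $Z\in\thick{eA}$ as a complex of right modules. By Lemma \ref{lem:thick}(a) on each side, $eZ$ is perfect over $E$, $Ze$ is perfect over $E^{\op}$, and multiplication gives isomorphisms
\[
Ze\ltens_EeA\cong Z\cong Ae\ltens_EeZ\quad\text{in }\bim{A}{A}.
\]

Lemma \ref{lem:perverse} gives $eXe\cong L[n]$ with $L$ invertible. Put $\alpha=ehe:E\to L[n]$. Its fibre is $Y=eZe$, so $Y\ltens_EeA\cong eZ$ and $Ae\ltens_EY\cong Ze$ are perfect. Lemma \ref{lem:perfect} now gives (ii).
\end{proof}

\subsection{Sufficient conditions}

\begin{prop}\label{prop:criterion}
Let $X\in\bim{A}{A}$, put $\Phi=X\ltens_A-$, and let $\eta:\Id\to\Phi$ be a natural transformation on $D(A)$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
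\item $\eta_U$ is invertible whenever $eU\cong0$;
\item $eX\cong L\otimes_EeA[n]$ in $\bim{E}{A}$, with $L$ invertible;
\item the fibre $Z$ of $\eta_A$ lies in $\thick{Ae}$.
\end{enumerate}
Then $\Phi$ is a standard self-perverse autoequivalence of $D^b(A)$.
\end{prop}

\begin{proof}
The fibre of $\eta_{Ae}:Ae\to Xe$ is a summand of $Z$, so $Xe\in\thick{Ae}$. Thus $Xe\cong Ae\otimes_EL[n]$, by (b) and Lemma \ref{lem:thick}(a). As $L$ is a projective generator, $Ae\in\thick{X}$. Hence $Z$ lies in both $\thick{A}$ and $\thick{X}$, and the triangle $Z\to A\to X\to Z[1]$ gives $\thick{X}=\thick{A}$.

Let $C\in D(A)$ be the cone of the unit $A\to\rhom_A(X,X)$. By adjunction, for any $U$, the maps \eqref{eq:test} are all bijective if and only if $\Hom(U[i],C)=0$ for all $i$. We apply this twice.

First take $U=Ae$. Both $U$ and $\Phi(U)$ lie in $\thick{Ae}$. So applying $e$ is bijective on both sides of \eqref{eq:test}, by Lemma \ref{lem:thick}(a), and by (b) it turns \eqref{eq:test} into the map induced by the equivalence $L[n]\otimes_E-$. Hence $eC\cong0$.

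Now take $U=C$. By (a), (c) and Lemmas \ref{lem:thick}(b) and \ref{lem:key}, the maps \eqref{eq:test} are bijective. Hence $\Hom(C,C)=0$, and $C\cong0$.

So $\Phi$ is a standard autoequivalence by Theorem \ref{thm:rickard}. It is self-perverse by (a), (b) and Lemma \ref{lem:perverse}.
\end{proof}

\begin{proof}[Proof that \textup{(iii)} implies \textup{(i)}]
With $Y$ as in \eqref{eq:Y}, let $g$ be the composite
\[
Z=Ae\ltens_EY\ltens_EeA\longrightarrow Ae\ltens_EeA\longrightarrow A,
\]
and complete it to a triangle $Z\xrightarrow{g}A\xrightarrow{h}X\to Z[1]$ in $\bim{A}{A}$. We check the three conditions of Proposition \ref{prop:criterion} for $\eta=h\ltens_A-$.
\begin{enumerate}[label=(\alph*)]
\item The fibre of $\eta_U$ is $Ae\ltens_EY\ltens_EeU$, which vanishes if $eU$ does.
\item The map $eg$ is the first map of \eqref{eq:Y} tensored with $eA$, so its cone $eX$ is $L\otimes_EeA[n]$.
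\item Lemma \ref{lem:perfect} gives $Y\ltens_EeA\in\thick{E}$, so $Z\in\thick{Ae}$.\qedhere
\end{enumerate}
\end{proof}

Theorem \ref{thm:main} is proved. The argument also compares the two sides for a fixed class.

\begin{cor}
The module $M$ is strongly periodic relative to $\alpha$ if and only if $M^\vee$ is.
\end{cor}

\begin{proof}
If $M$ is, construct $h$ as above. Then $eZe\cong Y$, so the proof that (i) implies (ii) shows that $Ae\ltens_EY$ is perfect. For the converse, pass to $A^{\op}$.
\end{proof}

\section{Two Examples}\label{sec:examples}

We finish by justifying the wording of Theorem \ref{thm:main}. In both examples $n=2$. Let $R$ be the path algebra of the oriented cycle on two vertices, let $\pi$ be the sum of the two arrows, and let $N=R/\pi^3R$. This is the symmetric Nakayama algebra with two simple modules and Loewy length three.

\subsection{Unequal multiplicities}

Let $A$ be the Brauer tree algebra of a line with consecutive edges $1,2,3$ and no exceptional vertex. Take $P=P_1\oplus P_2$ and $Q=P_3$. Then $E\cong N$, the module $M$ is the simple module at $2$, and $\Omega^2_E(M)$ is the simple module at $1$. The complex $Y=N\ltens_RN$ has homology $N$ in degree $0$, the invertible bimodule $L=\pi^3R/\pi^6R$ in degree $1$, and no other. So it is the fibre of a class $\alpha:N\to L[2]$. Moreover $Y\ltens_NM\cong N\ltens_RM$ is perfect, since $M$ is perfect over $R$. Hence (iii) holds, and so does (i).

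Now replace $P$ by $P_1\oplus P_1\oplus P_2$. This does not affect (i). But now $\dim M=1$ and $\dim\Omega^2_E(M)=2$, so there is no automorphism $\sigma$ with $\Omega^2_E(M)\cong{}_\sigma M$. For general $P$, therefore, one cannot require $L={}_\sigma E$.

\subsection{A natural transformation in characteristic 3}

\begin{prop}\label{prop:example}
Let $k$ have characteristic $3$. There are a basic symmetric algebra $A$, an idempotent $e$, a standard autoequivalence $\Phi$ self-perverse relative to $0\subset_0\cA_1\subset_2A\modcat$, and a natural transformation $\Id\to\Phi$ invertible on $\cA_1$, for which the conditions of Theorem \ref{thm:main} with $n=2$ fail.
\end{prop}

We obtain the transformation from a lift to the Witt vectors $W$ of $k$. Vologodsky \cite{Vologodsky} used such lifts to construct functors with no $k$-linear enhancement. Our obstruction comes from the M\"obius--Kantor configuration \cite{Coxeter}, following the familiar use of configurations to obstruct deformations, as in \cite{Vakil}.

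\begin{proof}
\emph{The configuration.} Let $\cO=W[q]/(q^2-q+1)$ and $x=q+1$. Then $x^2=3q$, so $\cO$ is a discrete valuation ring with uniformiser $x$, and $K=\cO/3\cO=k[x]/(x^2)$. Define $v_i\in\cO^3$ for $i\in\mathbb Z/8$ by letting $v_0,v_1,v_2$ be the standard basis and putting
\begin{gather*}
v_3=(1,1,0),\qquad v_4=(0,1,1),\qquad v_5=(1,1,q),\\
v_6=(1-q,1,q),\qquad v_7=(1-q,0,q).
\end{gather*}
These vectors are pairwise independent modulo $x$, and
\begin{equation}\label{eq:MK}
\det(v_j,v_{j+1},v_{j+3})=0\qquad\text{for all }j\in\mathbb Z/8.
\end{equation}
Their images in $K^3$ have no lift to $(k[x]/(x^3))^3$ satisfying \eqref{eq:MK}. Indeed, after changing basis and rescaling, the equations with $j\ne4$ force a lift to have the displayed form, with $q$ replaced by some $t\equiv x-1\pmod{x^2}$. The equation with $j=4$ then reads $t^2-t+1=0$, whereas $t^2-t+1=(t+1)^2=x^2\neq0$.

\emph{The algebra.} Let $\Gamma$ be the path algebra over $\cO$ of the quiver with arrows $a_i\to b\to c_j$ for $i,j\in\mathbb Z/8$, modulo the paths from $a_i$ to $c_j$ with $i\in\{j,j+1,j+3\}$. The maps
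\[
\cO\xrightarrow{\ v_i\ }\cO^3\longrightarrow\cO^3/(\cO v_j+\cO v_{j+1})\cong\cO
\]
define a $\Gamma$-module $V$. Form the one-point extension, with new vertex $\omega$, and its trivial extension:
\[
\Lambda_0=\begin{pmatrix}\Gamma&V\\0&\cO\end{pmatrix},\qquad
\Lambda=\Lambda_0\ltimes\Hom_\cO(\Lambda_0,\cO).
\]
Then $\Lambda$ is free of finite rank and symmetric over $\cO$. Writing $\varepsilon_s$ for the idempotent at a vertex $s$, we have $\varepsilon_s\Lambda\varepsilon_\omega=\varepsilon_sV$ for $s\ne\omega$, and $\varepsilon_{c_j}\Lambda\varepsilon_{a_i}=0$ for $i\in\{j,j+1,j+3\}$.

Let $R'=\left(\begin{smallmatrix}\cO&\cO\\x\cO&\cO\end{smallmatrix}\right)$, with radical $J$, so that $R'/J^3\cong N$. Put $A=\Lambda\otimes_\cO N$ and $e=1\otimes\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. Then $A$ is a basic $k$-algebra, $E=\Lambda/3\Lambda$ and $M=E/xE$. The algebra $A=E\otimes_KN$ is symmetric, because
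\[
A^*\cong\Hom_K(E,N^*)\cong\Hom_K(E,K)\otimes_KN^*\cong A.
\]

\emph{Condition \textup{(iii)} fails.} Suppose $M$ is strongly periodic relative to $\alpha:E\to L[2]$. The image of $\alpha$ in $\Ext^2_{E\otimes_kE^{\op}}(E,L/Lx)$ classifies a square-zero extension of $k$-algebras
\[
0\longrightarrow L/Lx\longrightarrow E'\longrightarrow E\longrightarrow0.
\]
Lift the $\varepsilon_s$ to orthogonal idempotents of $E'$, and lift $x$ to $y$. Replacing $y$ by $\sum_s\varepsilon_sy\varepsilon_s$, we may assume that it commutes with them. The minimal resolution $\cdots\xrightarrow{x}E\xrightarrow{x}E$ of $M$ maps to its bar resolution by $1\mapsto1\otimes x\otimes\cdots\otimes x\otimes\bar1$. A linear section $E\to E'$ with $x\mapsto y$ gives a Hochschild cocycle with value $y^2$ at $(x,x)$. So, up to sign, $\alpha\ltens_EM$ is represented by
\[
\Omega^2_E(M)=M\longrightarrow L/Lx=L\otimes_EM,\qquad\bar1\mapsto y^2.
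\]
This is a stable isomorphism, hence an isomorphism. Therefore $L/Lx=E'y^2$, $y^3=0$, and $\dim E'=3\dim M=3\dim E'y^2$. It follows that $E'$ is free as a right module over $k[y]/(y^3)$, with $E'/E'y^2=E$.

Each $\varepsilon_sE'\varepsilon_{s'}$ is thus a free lift of $\varepsilon_sE\varepsilon_{s'}$. In particular $\varepsilon_{c_j}E'\varepsilon_{a_i}=0$ for $i\in\{j,j+1,j+3\}$. Lift the generator of $\varepsilon_{a_i}E\varepsilon_\omega$ and multiply it by a lift of the arrow $a_i\to b$. This gives a lift $v_i'$ of $v_i$ in the free module $\varepsilon_bE'\varepsilon_\omega$ of rank three. A lift of the arrow $b\to c_j$ maps this module onto a free module of rank one and kills $v'_j$, $v'_{j+1}$ and $v'_{j+3}$. So the $v_i'$ satisfy \eqref{eq:MK}, a contradiction.

\emph{The equivalence.} The dg $W$-algebra $\tilde A=\Lambda\otimes_\cO(J^3\hookrightarrow R')$, in degrees $1$ and $0$, maps quasi-isomorphically to $A$. The terms of $e\tilde A$ are finitely generated free $\Lambda$-modules. Consider the dg $A$-$\tilde A$-bimodule
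\[
T=\cone(Ae\otimes_\Lambda e\tilde A\longrightarrow A).
\]
For $U\in D(A)$ put $\Phi(U)=T\ltens_{\tilde A}U$. The inclusion $A\to T$ gives a natural transformation $\eta_U:U\cong A\ltens_{\tilde A}U\to\Phi(U)$, with fibre $Ae\ltens_\Lambda eU$. This fibre vanishes if $eU$ does, and lies in $\thick{Ae}$ if $U=A$. The only homology of $eT$ is the bimodule $\Tor_1^\Lambda(E,eA)\cong eA$, in degree $2$. So Proposition \ref{prop:criterion}, with $L=E$, finishes the proof once we replace $T$ by an object of $\bim{A}{A}$.

We do this by Keller's truncation argument \cite{Keller}. As a complex of left modules, $T$ has $A$ in degree $0$ and sums of copies of $Ae$ in degrees $1$ and $2$. For $i>0$ and $j\le2$ we have $\Hom(A,T[i])=0$ and $\Hom(Ae[j],T[i])=H_{j-i}(eT)=0$. So $\Hom(T,T[i])=0$ for $i>0$. The same holds for $i<0$, since $\Hom(T,T[i])\cong\Hom(T,T[-i])^*$ for a perfect complex over a symmetric algebra, \cite[Corollary 3.2]{RickardSymmetric}.

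Let $B$ be the truncation $\tau_{\ge0}$ of the opposite dg endomorphism algebra of ${}_AT$. Then $B\to H_0(B)$ is a quasi-isomorphism of dg $k$-algebras. The right action on $T$ is a map of dg $W$-algebras $\tilde A\to B$, and induces a map of $k$-algebras $A\to H_0(B)$. Thus $X=T\ltens_BH_0(B)$ defines an object of $\bim{A}{A}$ which is quasi-isomorphic to $T$ as a dg $A$-$\tilde A$-bimodule. Hence $\Phi\cong X\ltens_{\tilde A}-\cong X\ltens_A-$ and $eX\cong eA[2]$, as required.
\end{proof}

\end{document}
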